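\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\B}{\{0,1\}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\UC}{UC}
\DeclareMathOperator{\RC}{RC}
\DeclareMathOperator{\bs}{bs}
\DeclareMathOperator{\s}{s}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\OR}{OR}

\title{Small DNFs, Unambiguous Certificates,\\ and the Limits of Sensitivity Separations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conjecture that block sensitivity is at most quadratic in sensitivity was recently
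refuted. We show that it is true, up to a logarithmic factor, for small DNFs: a function
of sensitivity $s$ with a DNF or a CNF of size $S$ has block sensitivity $O(s^2\log S)$.
Its certificate complexity and randomized query complexity are $O(s^2\log^2 S)$.
The exponent $2$ is optimal in all three bounds.

We also show that the power $3$ separation between deterministic query complexity and
sensitivity, due to Ben-David, Hatami and Tal, is optimal in two classes that contain it.
The first consists of the functions of DNF size $2^{O(s)}$. The second consists of all
read-once compositions, of any depth, of negations, monotone gates and gates of one-sided
sensitivity $1$. We do not determine the exponents for general functions.
\end{abstract}

\section{Introduction}

The sensitivity $\s(f)$ of a Boolean function $f$ is the largest number of single bit flips
that change its value at any one input. Huang \cite{Hua19} proved that $\deg(f)\le\s(f)^2$.
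This implies $\bs(f)\le\s(f)^4$ for block sensitivity, $\C(f)\le\s(f)^5$ for certificate
complexity, and $\D(f)\le\s(f)^6$ for deterministic query complexity
(see Section~\ref{sec:prelim} for definitions, and \cite{ABK+21} for a table of such bounds).

The known separations are much smaller. Rubinstein \cite{Rub95} gave a function with
$\bs(f)=\Omega(\s(f)^2)$, and only recently were functions found with
$\bs(f)\ge\s(f)^\alpha$ for some $\alpha>2$ \cite{OAI26}. Ben-David, Hatami and Tal
\cite{BHT17} used unambiguous certificates to obtain a power $3$ separation between
sensitivity and deterministic, randomized and quantum query complexity. Their method now
gives power $3$ for certificate complexity as well \cite{BBG+21,Pab26}.

In this work, we prove upper bounds that match the exponents $2$ and $3$ on broad classes
of functions. Our main theorem says that a super-quadratic separation from block sensitivity,
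certificate complexity or randomized query complexity $\R(f)$ needs exponentially many terms.
We state it for the fractional block sensitivity $\RC(f)$, which is at least $\bs(f)$.

\begin{restatable}{theorem}{main}\label{thm:main}
Let $f$ have sensitivity $s$ and a DNF or a CNF of size at most $S$, where $S\ge2$. Then
\[
\bs(f)\le\RC(f)=O(s^2\log S),\qquad \C(f)=O(s^2\log^2S),\qquad \R(f)=O(s^2\log^2S).
\]
\end{restatable}

Rubinstein's function has a DNF with $O(s^2)$ terms, so the exponent $2$ cannot be lowered.
By \cite{OAI26}, the dependence on $S$ cannot be removed. Conversely,
Theorem~\ref{thm:main} shows that any family with $\bs(f)\ge\s(f)^\alpha$, for a fixed
$\alpha>2$, has DNF size and CNF size $2^{\Omega(\s(f)^{\alpha-2})}$.

Earlier quadratic bounds for DNFs assumed structure, such as terms with disjoint sets of
positive literals \cite{KT16}. Other cases of the sensitivity conjecture were proved for
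restricted read-$k$ formulas \cite{BLTV16}. Closest to our result is the bound
$\bs_0(f)=O(\s_0(f)\C_1(f))$ of Ambainis and Pr\=usis \cite{AP14}, which concerns the width
of a DNF. Theorem~\ref{thm:main} assumes nothing about width or structure. We remove the
wide terms with noise, using the pointwise noise stability of low-sensitivity functions
\cite{GNS+16}, and then run a fractional version of the argument of \cite{AP14,KT16}.

If both normal forms are small, for example because $f$ has a small decision tree, then
block sensitivity is nearly linear in sensitivity.

\begin{restatable}{corollary}{both}\label{cor:both}
If $f$ has sensitivity $s$ and both a DNF and a CNF of size at most $S$, where $S\ge2$, then
$\bs(f)=O(s\log S)$, $\C(f)=O(s\log^2S)$ and $\D(f)=O(s^2\log^3S)$.
\end{restatable}

\paragraph{Optimality of the cubic separation.}
The separation between $\D$ and $\s$ in \cite{BHT17} has two steps. An unambiguous DNF is
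first \emph{desensitized}, which brings its $0$-sensitivity down to $1$. An $\OR$ is then
placed on top to balance the two one-sided sensitivities. The resulting function has DNF size
$2^{O(s)}$. A short argument from the theorems of Huang and Simon shows that no function of
this size does better.

\begin{restatable}{theorem}{cubic}\label{thm:cubic}
Let $f$ have sensitivity $s$ and a DNF or a CNF of size at most $S$. Then
$\D(f)\le s^2(s+\log_2S)$.
\end{restatable}

One may try to escape this bound by iterating the construction. Desensitized gates,
negations and $\OR$s can be stacked in many layers, with different subfunctions feeding
different inputs, and Theorem~\ref{thm:cubic} need not apply to the result. We show that
this does not help either.

\begin{definition}[The class $\cU$]\label{def:U}
$\cU$ is the smallest class of functions that contains the single variables, is closed under
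negation, and has the following property. If $g_1,\dots,g_k\in\cU$ are on disjoint sets of
variables, and $h:\B^k\to\B$ depends on all its inputs and either is monotone or has
$\s_0(h)=1$, then $h(g_1,\dots,g_k)\in\cU$.
\end{definition}

\begin{restatable}{theorem}{layers}\label{thm:layers}
Every $f\in\cU$ satisfies $\RC(f)\le\s_0(f)\s_1(f)$ and $\D(f)\le\s_0(f)\s_1(f)\s(f)$.
\end{restatable}

There is no loss in the number of layers or in the arity of the gates. Ambainis and Sun
\cite{AS11} proved a quadratic bound on block sensitivity for an $\OR$ of gates with
$\s_0=1$, which is the two-layer case. Together with the construction of Pabbaraju
\cite{Pab26}, our bounds are tight up to a constant factor.

\begin{restatable}{corollary}{tight}\label{cor:tight}
Among the functions of sensitivity $O(s)$ and DNF size $2^{O(s)}$, the largest values of
$\C(f)$ and $\D(f)$ are $\Theta(s^3)$. The same holds among the functions in $\cU$ of
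sensitivity $O(s)$.
\end{restatable}

\paragraph{Limitations.}
The main open question in this direction is whether $\D(f)=O(\s(f)^3)$ for every $f$.
We fall short of answering it. We prove no new separation, and we do not improve the
upper bounds for general functions.

\paragraph{Organization.}
Section~\ref{sec:prelim} collects definitions and known facts. Section~\ref{sec:dnf} proves
Theorem~\ref{thm:main} and Corollary~\ref{cor:both}. Section~\ref{sec:cubic} proves
Theorems~\ref{thm:cubic} and~\ref{thm:layers} and Corollary~\ref{cor:tight}.
Section~\ref{sec:open} describes what a super-cubic separation would have to look like.

\section{Preliminaries}\label{sec:prelim}

All functions are total, and we assume that they are not constant.

\subsection{Query Complexity, Certificates and DNFs}

We write $\D(f)$ and $\R(f)$ for the deterministic and bounded-error randomized query
complexities of $f:\B^n\to\B$, and $\deg(f)$ for its degree as a real multilinear polynomial.

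A partial assignment is a string $p\in\{0,1,*\}^n$. Its support is
$\supp(p)=\{i:p_i\ne*\}$, and its size is $|p|=|\supp(p)|$. An input \emph{extends} $p$ if it
agrees with $p$ on $\supp(p)$. Two partial assignments are \emph{consistent} if they have a
common extension. We call $p$ a $b$-certificate if $f$ equals $b$ on all its extensions.
$\C_b(f)$ is the least $k$ such that every $b$-input extends a $b$-certificate of size at
most $k$, and $\C(f)=\max\{\C_0(f),\C_1(f)\}$.

A DNF for $f$ is a set of $1$-certificates, called \emph{terms}, such that every $1$-input
extends one of them. Its size is the number of terms. A CNF for $f$ is a DNF for $\neg f$.
A DNF is unambiguous if no two of its terms are consistent. $\UC_1(f)$ is the least $k$ such
that $f$ has an unambiguous DNF whose terms have size at most $k$.

\subsection{Sensitivity and Fractional Block Sensitivity}

For $B\subseteq[n]$, let $x^B$ be $x$ with the bits in $B$ flipped. The block $B$ is
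\emph{sensitive} for $x$ if $f(x^B)\ne f(x)$. We let $\s_b(f)$ be the largest number of
sensitive single bits at a $b$-input, and $\bs_b(f)$ the largest number of disjoint sensitive
blocks at a $b$-input.

A \emph{fractional hitting set} for $x$ is a vector $\omega\in\mathbb{R}_{\ge0}^n$ with
$\sum_{i\in B}\omega_i\ge1$ for every sensitive block $B$ of $x$. Let $\RC_x(f)$ be the least
total weight of such a vector. By linear programming duality, there is a distribution on the
sensitive blocks of $x$ with
\begin{equation}\label{eq:spread}
\Pr[i\in B]\le 1/\RC_x(f)\qquad\text{for all } i\in[n].
\end{equation}
Let $\RC_b(f)$ be the maximum of $\RC_x(f)$ over the $b$-inputs $x$, so that
$\bs_b(f)\le\RC_b(f)$. Each of $\s$, $\bs$ and $\RC$ without a subscript is the larger of its
two one-sided versions.

For a term $p$ and a $0$-input $x$, we write $\Delta(p,x)=\{i:p_i=1-x_i\}$. This is a sensitive
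block for $x$, because flipping it gives an extension of $p$.

\subsection{Known Relationships}

We use $\C_1(f)\le\s_0(f)\bs_1(f)$ \cite{Nis91}, $\D(f)\le\C(f)\bs(f)$ \cite{BBC+01}, and
$\deg(f)\le\s(f)^2$ \cite{Hua19}. We also use Simon's lemma \cite{Sim83}, in the form
$|f^{-1}(1)|\ge2^{n-\s_1(f)}$.

The next two lemmas are known, and we include their proofs. The first is the noise stability
bound of \cite{GNS+16}. Let $N_t$ be the distribution on $\B^n$ with independent bits, each
equal to $1$ with probability $1-e^{-t}$.

\begin{lemma}[Noise Stability]\label{lem:noise}
For every input $x$ and every $t\ge0$, we have
$\Pr_{z\sim N_t}[f(x\oplus z)\ne f(x)]\le t\s(f)$.
\end{lemma}

\begin{proof}
Start at $x$, and flip each bit once, at an independent exponential time of rate $1$.
At time $t$ the current input is distributed as $x\oplus z$. At every moment, the flips that
would change the value of $f$ have total rate at most $\s(f)$. So the value stays the same
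up to time $t$ with probability at least $e^{-t\s(f)}\ge1-t\s(f)$.
\end{proof}

The second lemma is the maximality argument used in \cite{AP14,KT16}.

\begin{lemma}[Walking to a Target]\label{lem:walk}
Let $x$ be a $0$-input and let $u$ be any input. There is a $0$-input $x'$ that differs from $u$
in at most $\s_0(f)$ positions, and only in positions where $x$ differs from $u$.
\end{lemma}

\begin{proof}
Among the $0$-inputs that agree with $u$ wherever $x$ does, let $x'$ be closest to $u$.
Every bit on which $x'$ and $u$ differ is then sensitive for $x'$.
\end{proof}

\section{Sensitivity and DNF Size}\label{sec:dnf}

Negating $f$ changes none of the measures in Theorem~\ref{thm:main}. So throughout this
section we fix a function $f$ of sensitivity $s$ and a DNF for $f$ with at most $S$ terms.
We set
\[
t=\frac1{100s},\qquad w=100s\ln(100S),
\]
and we call a term \emph{narrow} if its size is at most $w$.

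\subsection{Removing the Wide Terms}

Say that an input $x$ is \emph{good} for $z\in\B^n$ if $f(x\oplus z)=f(x)$ and every term
that $x\oplus z$ extends is narrow.

\begin{lemma}\label{lem:good}
Every input $x$ is good for $z\sim N_t$ with probability at least $0.98$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:noise}, the value of $f$ changes with probability at most $0.01$.
Each bit of $x\oplus z$ takes any given value with probability at most
$\max\{e^{-t},1-e^{-t}\}=e^{-t}$. Hence $x\oplus z$ extends a given term of size more than $w$
with probability at most $e^{-tw}=1/(100S)$. A union bound over the terms finishes the proof.
\end{proof}

\subsection{Block Sensitivity and Certificates}

The point of the next proof is that a single noise string serves an input and most of its
sensitive blocks at once.

\begin{lemma}\label{lem:RC}
We have $\RC_1(f)\le2w$ and $\RC_0(f)\le16sw$.
\end{lemma}

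\begin{proof}
Fix an input $x$, let $K=\RC_x(f)$, and draw a sensitive block $B$ as in \eqref{eq:spread}.
For $z\sim N_t$, Lemma~\ref{lem:good} and Markov's inequality show that
$\Pr_B[x^B\text{ is good for }z]<1/2$ with probability at most $0.04$. So we can fix a string
$z$ such that $x$ is good for $z$ and $\Pr_B[x^B\text{ is good for }z]\ge1/2$.

Let $y=x\oplus z$, and let $\nu$ be the distribution of $B$ conditioned on $x^B$ being good.
Then $f(y)=f(x)$, every block in the support of $\nu$ is sensitive for $y$, and
\begin{equation}\label{eq:nu}
\Pr_{B\sim\nu}[i\in B]\le 2/K\qquad\text{for all }i\in[n].
\end{equation}

Suppose first that $f(x)=1$. Then $y$ extends a narrow term $p$. Every sensitive block of $y$
meets $\supp(p)$, so \eqref{eq:nu} gives $1\le2w/K$, as required.

Now suppose that $f(x)=0$, and assume for contradiction that $K>16sw$. For each $B$ in the
support of $\nu$, the input $y^B$ extends a narrow term. Fix one and call it $p_B$.
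Let $m=2s+2\le4s$, and draw $B_1,\dots,B_m$ independently from $\nu$. Call an ordered pair
$(a,b)$ with $a\ne b$ \emph{bad} if $\supp(p_{B_a})$ meets $B_b$. By \eqref{eq:nu}, the
expected number of bad pairs is at most
\[
m(m-1)\cdot\frac{2w}{K}\le\frac{m-1}{2}=s+\frac12.
\]
Fix an outcome with at most $s$ bad pairs, and delete one index from each bad pair.
This leaves a set $I$ of more than $s$ indices with no bad pair.

Let $V=\bigcup_{a\in I}B_a$ and $u=y^V$. For $a\in I$, let $V_a=\supp(p_{B_a})\cap V$.
Since $I$ has no bad pair, $V_a$ is contained in $B_a$ and avoids $B_b$ for all other $b\in I$.
It follows that $u$ extends every $p_{B_a}$ with $a\in I$, and that the sets $V_a$ are
pairwise disjoint.

Apply Lemma~\ref{lem:walk} to $y$ and $u$. We get a $0$-input $x'$ that differs from $u$ in at
most $s$ positions, all of them in $V$. Since $x'$ extends no term, it differs from $u$
somewhere in each $V_a$. Thus $|I|\le s$, a contradiction.
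\end{proof}

\begin{lemma}\label{lem:C}
We have $\C_1(f)\le2sw$ and $\C_0(f)\le\RC_0(f)\ln S+1$.
\end{lemma}

\begin{proof}
The first bound follows from $\C_1(f)\le\s_0(f)\bs_1(f)$ and Lemma~\ref{lem:RC}.

For the second, let $x$ be a $0$-input and let $K=\RC_x(f)$. The sets $\Delta(p,x)$, one for each
term $p$, are sensitive blocks for $x$. Averaging over an optimal fractional hitting set shows
that in any subfamily of these sets, some position lies in at least a $1/K$ fraction of the
members. Choosing positions greedily, we are left after $k$ steps with at most $Se^{-k/K}$
sets that are not yet hit. So $\lfloor K\ln S\rfloor+1$ positions hit them all.
Fixing $x$ on these positions contradicts every term, and hence gives a $0$-certificate.
\end{proof}

\subsection{Randomized Query Complexity}

The algorithm adds noise to its input and then looks for a narrow term. The search is
deterministic. Each query either rules out a noticeable fraction of the remaining terms, or
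shortens a much larger fraction of them.

\begin{lemma}\label{lem:search}
There is a deterministic algorithm with $O(sw\log S)$ queries that accepts every input
extending a narrow term and rejects every $0$-input of $f$.
\end{lemma}

\begin{proof}
Let $\rho$ be the partial assignment of the answers so far. A term is \emph{alive} if it is narrow
and consistent with $\rho$. The algorithm rejects if no term is alive, and accepts if no
$0$-input extends $\rho$. These decisions are correct. In all other cases it makes a query,
which we now choose.

For an alive term $p$, let $r(p)$ be the number of unqueried positions in $\supp(p)$. Define
\[
Z=\sum_{p\text{ alive}}e^{t\,r(p)},\qquad \mu(p)=\frac{e^{t\,r(p)}}{Z}.
\]
Initially $Z\le Se^{tw}=100S^2$, and $Z\ge1$ as long as some term is alive. For an unqueried
position $i$ and a bit $b$, let $a_i(b)=\Pr_{p\sim\mu}[p_i=b]$. If we query $i$ and the answer is
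$b$, then $Z$ is multiplied by
\begin{equation}\label{eq:drop}
1-a_i(1-b)-(1-e^{-t})\,a_i(b).
\end{equation}
We claim that for some $i$, this factor is at most $1-1/(32sw)$ for both answers. The algorithm
queries such an $i$, and therefore stops after at most $32sw\ln(100S^2)+1$ queries.

Suppose first that $a_i(0)+a_i(1)\ge1/(2s)$ for some $i$. Then \eqref{eq:drop} is at most
\[
1-\frac{1-e^{-t}}{2s}\le1-\frac1{400s^2}\le1-\frac1{32sw}.
\]

Otherwise, $a_i(0)+a_i(1)<1/(2s)$ for every unqueried $i$. Let $u$ be an extension of $\rho$ that
follows the majority, meaning that $a_i(u_i)\ge a_i(1-u_i)$ for all unqueried $i$.
Some $0$-input extends $\rho$. By Lemma~\ref{lem:walk}, there is then a $0$-input $x'$ that extends
$\rho$ and differs from $u$ on a set $W$ of at most $s$ unqueried positions. The terms whose
support avoids $W$ have $\mu$-probability at least $1/2$. For each such term $p$, the block
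$\Delta(p,x')$ consists of unqueried positions $i$ with $p_i=1-u_i$.

By Lemma~\ref{lem:RC}, $x'$ has a fractional hitting set $\omega$ of total weight at most $16sw$.
It gives weight at least $1$ to each block $\Delta(p,x')$. Averaging over $p\sim\mu$, we get
\[
\sum_{i\text{ unqueried}}\omega_i\,a_i(1-u_i)\ge\frac12.
\]
So some $i$ has $a_i(1-u_i)\ge1/(32sw)$. As $u_i$ is the majority value, both $a_i(0)$ and $a_i(1)$
are at least $1/(32sw)$. The claim now follows from \eqref{eq:drop}.
\end{proof}

\subsection{Putting Things Together}

\main*

\begin{proof}
Recall that $w=O(s\log S)$. The bounds on $\RC(f)$ and $\C(f)$ follow from
Lemmas~\ref{lem:RC} and~\ref{lem:C}. To compute $f(x)$, draw $z\sim N_t$ and run the algorithm of
Lemma~\ref{lem:search} on $x\oplus z$. If $x$ is good for $z$, then either $f(x)=1$ and $x\oplus z$
extends a narrow term, or $f(x)=f(x\oplus z)=0$. In both cases the output is $f(x)$.
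By Lemma~\ref{lem:good}, the error probability is at most $0.02$.
\end{proof}

\both*

\begin{proof}
Apply the first bound of Lemma~\ref{lem:RC} to $f$ and to $\neg f$. This gives
$\RC(f)=O(s\log S)$. The second bound of Lemma~\ref{lem:C}, again for $f$ and $\neg f$, gives
$\C(f)=O(s\log^2S)$. Finally, $\D(f)\le\C(f)\bs(f)$.
\end{proof}

\section{Optimality of the Cubic Separation}\label{sec:cubic}

\subsection{DNFs of Exponential Size}

Repeatedly querying a smallest certificate is a standard way to lower the degree; see for
example \cite{TWXZ13}. Simon's lemma supplies the small certificate.

\cubic*

\begin{proof}
We may assume that $f$ has a DNF of size at most $S$. Let $g$ be any non-constant restriction
of $f$, on $n'$ variables. It has sensitivity at most $s$ and a DNF of size at most $S$.
By Simon's lemma it has at least $2^{n'-s}$ $1$-inputs. So one of its terms $p$ covers at least
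$2^{n'-s}/S$ inputs, which means that $|p|\le s+\log_2S$.

The support of $p$ meets every monomial of $g$ of degree $\deg(g)$. Indeed, a monomial of
maximum degree that avoids $\supp(p)$ keeps its coefficient when we substitute $p$, whereas this
substitution makes $g$ constant. Querying $\supp(p)$ therefore lowers the degree, whatever the
answers are. After at most $\deg(f)\le s^2$ such rounds, the function is constant.
\end{proof}

\subsection{Paying for Queries in Installments}

To analyze a composition $h(g_1,\dots,g_k)$, we evaluate $h$ in a model where the $i$-th input costs
$c_i=\D(g_i)$ to read. The following lemma pays for several inputs at once, and reads an input
when it is fully paid for. Balancing payments in this way is a familiar idea from the study of
priced queries \cite{CFG+02}.

\begin{lemma}[Installments]\label{lem:pay}
Let $h:\B^k\to\B$, let $c_i>0$ be costs, and let $\sigma_i(0),\sigma_i(1)>0$ be weights. Fix a DNF for
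$h$ in which every term $p$ has $\sum_{i\in\supp(p)}\sigma_i(p_i)\le L$. Suppose that for every partial
assignment $\rho$ that is not a certificate, there are rates $v_i\ge0$, vanishing on $\supp(\rho)$,
such that
\begin{description}
\item[(R1)] $\sum_{i\in\supp(p)}\sigma_i(p_i)\,v_i\ge1$ for every term $p$ consistent with $\rho$, and
\item[(R2)] $\sum_ic_iv_i\le K$.
\end{description}
Then $h$ has a decision tree whose total cost on every input is at most $KL$.
\end{lemma}

\begin{proof}
Keep a number $q_i\in[0,1]$ for each input, initially $0$. While the answers $\rho$ do not form a
certificate, raise each $q_i$ continuously at the rate $v_i$ given for $\rho$. When some unread input
has $q_i=1$, read it and update $\rho$, breaking ties arbitrarily. A partial assignment that is not a
certificate is consistent with some term, so by (R1) the rates are not all zero, and the
process ends.

Let $p$ be a term consistent with the answers just before the last read. Then $p$ was consistent
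with the answers at all earlier times. By (R1), the sum $\sum_{i\in\supp(p)}\sigma_i(p_i)q_i$ grew at
rate at least $1$ throughout the run. This sum never exceeds $L$, so the run took time at most $L$.
The total cost is at most the final value of $\sum_ic_iq_i$, which is at most $KL$ by (R2).
\end{proof}

\subsection{Composing Gates}

We need the structure of gates with $0$-sensitivity $1$, which is well known (see \cite{AS11}).

\begin{lemma}\label{lem:structure}
If $\s_0(h)=1$, then $h$ has a DNF with the following two properties. Any two terms take opposite
values on at least two positions. If $z$ extends a term $p$, then every position of $\supp(p)$ is
sensitive for $z$.
\end{lemma}

\begin{proof}
Let $z$ be a $1$-input, and let $i\ne j$ be two bits that are not sensitive for $z$. Then
$h(z^{\{i,j\}})=1$, since otherwise $z^{\{i,j\}}$ would be a $0$-input with two sensitive bits. Hence
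adjacent $1$-inputs have the same set of sensitive bits. Each connected component of $h^{-1}(1)$
is therefore a subcube, whose fixed positions are exactly the sensitive ones. We take these
subcubes as the terms. Distinct components are at distance at least $2$.
\end{proof}

\layers*

\begin{proof}
We use induction on Definition~\ref{def:U}. Both bounds hold for a single variable, and both are
invariant under negation. So let $f=h(g_1,\dots,g_k)$, where the bounds hold for each $g_i$. Write
\[
\sigma_i(b)=\s_b(g_i),\qquad c_i=\D(g_i),\qquad A=\s_0(f),\qquad L=\s_1(f),\qquad M=\max\{A,L\}.
\]
We must show that $\RC(f)\le AL$ and $\D(f)\le AML$.

Given $z\in\B^k$, we can give each $g_i$ an input of value $z_i$ and of sensitivity $\sigma_i(z_i)$.
This shows that
\begin{equation}\label{eq:sum}
\sum_{i\text{ sensitive for }z}\sigma_i(z_i)\le\s_{h(z)}(f).
\end{equation}
Since $h$ depends on all its inputs, it follows that $\s(g_i)\le M$ for every $i$. By induction,
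\begin{equation}\label{eq:ind}
\RC(g_i)\le\sigma_i(0)\sigma_i(1),\qquad
c_i\le\sigma_i(0)\sigma_i(1)\s(g_i)\le\sigma_i(0)\sigma_i(1)M.
\end{equation}

Fractional hitting sets compose. Let $x$ be an input of $f$ on which the $g_i$ take the values $z$, and
let $\omega$ be a fractional hitting set for $z$ with respect to $h$. On the variables of each $g_i$,
place $\omega_i$ times an optimal fractional hitting set for $g_i$. A sensitive block for $x$ changes
the values of a set of $g_i$'s that is sensitive for $z$, so it receives weight at least $1$. Hence
\begin{equation}\label{eq:RCcomp}
\RC_x(f)\le\sum_i\omega_i\,\sigma_i(0)\sigma_i(1).
\end{equation}

\paragraph{Monotone gates.}
Suppose that $h$ is monotone. A minimal $b$-certificate $p$ sets all of its positions to $b$. These
positions are all sensitive for the input that extends $p$ by $1-b$ elsewhere. By \eqref{eq:sum},
applied to this input and to its neighbors,
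\[
\sum_{i\in\supp(p)}\sigma_i(b)\le\s_b(f),\qquad
\sigma_i(1-b)\le\s_{1-b}(f)\quad\text{for all }i\in\supp(p).
\]
Every $z$ extends a minimal certificate $p$. Taking $\omega$ to be the indicator vector of $\supp(p)$
in \eqref{eq:RCcomp} gives $\RC(f)\le AL$.

For $\D(f)$, apply Lemma~\ref{lem:pay} to the DNF of minimal $1$-certificates. Given $\rho$, choose a
minimal $0$-certificate $p'$ consistent with it. Set $v_i=1/\sigma_i(1)$ on the unread positions of
$\supp(p')$, and $v_i=0$ elsewhere. Every term consistent with $\rho$ conflicts with $p'$ on an unread
position, so (R1) holds. By \eqref{eq:ind},
\[
\sum_ic_iv_i\le M\sum_{i\in\supp(p')}\sigma_i(0)\le AM.
\]
So (R2) holds with $K=AM$, and $\D(f)\le AML$.

\paragraph{Gates with $0$-sensitivity $1$.}
Now suppose that $\s_0(h)=1$, and take the DNF of Lemma~\ref{lem:structure}. By \eqref{eq:sum}, applied
to an extension of a term $p$ and to its neighbors,
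\begin{equation}\label{eq:term}
\sum_{i\in\supp(p)}\sigma_i(p_i)\le L,\qquad
\sigma_i(1-p_i)\le A\quad\text{for all }i\in\supp(p).
\end{equation}
In particular, $\sum_{i\in\supp(p)}\sigma_i(0)\sigma_i(1)\le AL$ for every term $p$. By
\eqref{eq:RCcomp}, to prove $\RC(f)\le AL$ it suffices to give each $z$ a fractional hitting set that is
a convex combination of indicator vectors of supports of terms. If $h(z)=1$, we use the term that $z$
extends.

If $h(z)=0$, we use a weighted form of the pairing argument by which \cite{BHT17} bound $\RC$ in terms of
$\UC_1$. For terms $p$ and $p'$, let $G(p,p')=|\supp(p)\cap\Delta(p',z)|$. A position on which $p$ and $p'$
conflict lies in both supports and in one of $\Delta(p,z)$ and $\Delta(p',z)$. So
$G(p,p')+G(p',p)\ge2$ when $p\ne p'$. Also $G(p,p)\ge1$. Thus $\mathbb{E}\,G(p,p')\ge1$ whenever $p$ and
$p'$ are drawn independently from the same distribution. By the minimax theorem, there is a distribution
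$\pi$ with $\mathbb{E}_{p\sim\pi}\,G(p,p')\ge1$ for every term $p'$. Every sensitive block of $z$ contains
some $\Delta(p',z)$. Hence $\omega_i=\Pr_{p\sim\pi}[i\in\supp(p)]$ is a fractional hitting set of the
required form.

For $\D(f)$, we again verify the hypothesis of Lemma~\ref{lem:pay} with $K=AM$. Given $\rho$, choose a term
$p$ consistent with it, and write $\alpha_i=\sigma_i(p_i)$ and $\beta_i=\sigma_i(1-p_i)$ for $i\in\supp(p)$.

Suppose first that $p$ is the only consistent term. Since $\rho$ is not a certificate, $\supp(p)$ has an
unread position $i$. Set $v_i=1/\alpha_i$, and set all other rates to $0$. Then (R1) holds, and
$c_iv_i\le\beta_iM\le AM$ by \eqref{eq:ind} and \eqref{eq:term}.

Otherwise, let $U$ be the set of positions on which $p$ conflicts with some other consistent term. This set
is non-empty, and its positions are unread. Each $i\in U$ occurs in the DNF with both values, so
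\eqref{eq:term} gives $\s(g_i)\le A$. Hence $c_i\le\alpha_i\beta_iA$ by \eqref{eq:ind}. Set
\[
\theta=\sum_{i\in U}\frac{\alpha_i}{\beta_i},\qquad
\lambda=\max\{1,1/\theta\},\qquad
v_i=\frac{\lambda}{\beta_i}\quad\text{for }i\in U,
\]
and set all other rates to $0$. For the term $p$, the sum in (R1) equals $\lambda\theta\ge1$. Any other
consistent term has the value $1-p_i$ at some $i\in U$, and this position alone contributes
$\beta_iv_i=\lambda\ge1$. So (R1) holds. Finally,
\[
\sum_ic_iv_i\le\lambda A\sum_{i\in U}\alpha_i .
\]
If $\lambda=1$, this is at most $AL$ by \eqref{eq:term}. If $\lambda=1/\theta$, it is at most $A^2$, because
$\beta_i\le A$ implies $\sum_{i\in U}\alpha_i\le A\theta$. In both cases (R2) holds, and so $\D(f)\le AML$.
\end{proof}

\subsection{Tightness}

\tight*

\begin{proof}
The upper bounds follow from Theorems~\ref{thm:cubic} and~\ref{thm:layers}, since $\C(f)\le\D(f)$.
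The lower bound is known, and we only check that it lies in both classes.

Pabbaraju \cite[Theorem~1]{Pab26} constructs, for every $s\ge2$, a function $g$ with $\UC_1(g)=O(s)$ and
$\C_0(g)=\Omega(s^2)$. The desensitization lemma of \cite{BHT17} turns $g$ into a function $g'$ with
$\s_0(g')=1$, $\UC_1(g')\le3\UC_1(g)$ and $\C_0(g')\ge\C_0(g)$. After discarding irrelevant variables, the
function $f=\OR_s\circ g'$ lies in $\cU$. It has $\s_0(f)=s$, $\s_1(f)\le\UC_1(g')=O(s)$ and
$\C_0(f)=s\C_0(g')=\Omega(s^3)$.

An unambiguous DNF with terms of size at most $k$ has at most $2^k$ terms, since they describe disjoint
subcubes of density at least $2^{-k}$. So $f$ has a DNF of size $s\cdot2^{O(s)}=2^{O(s)}$.
\end{proof}

\section{Towards a Super-Cubic Separation}\label{sec:open}

Suppose that a family of functions satisfies $\D(f)\ge\s(f)^{3+\epsilon}$. By Theorem~\ref{thm:cubic}, both
its DNF size and its CNF size are $2^{\Omega(\s(f)^{1+\epsilon})}$. By Theorem~\ref{thm:layers}, it is not a
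read-once composition of negations, monotone gates and desensitized gates. The functions of \cite{OAI26}
already lie outside $\cU$, since they violate the bound $\bs(f)\le\s(f)^2$. We do not know whether they lead
to a super-cubic separation.

Two smaller questions remain. First, does the bound on $\R(f)$ in Theorem~\ref{thm:main} also hold for
$\D(f)$? Our algorithm uses randomness only for the initial noise, but we have not been able to remove it.
Second, does $\bs(f)\le\s(f)^2(\log S)^{O_d(1)}$ hold for circuits of size $S$ and constant depth $d$?
Theorem~\ref{thm:main} is the case $d=2$.

\begin{thebibliography}{TWXZ13}

\bibitem[ABK+21]{ABK+21}
S.~Aaronson, S.~Ben-David, R.~Kothari, S.~Rao and A.~Tal.
Degree vs.\ approximate degree and quantum implications of Huang's sensitivity theorem. STOC 2021.

\bibitem[AP14]{AP14}
A.~Ambainis and K.~Pr\=usis.
A tight lower bound on certificate complexity in terms of block sensitivity and sensitivity. MFCS 2014.

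\bibitem[AS11]{AS11}
A.~Ambainis and X.~Sun. New separation between $s(f)$ and $bs(f)$. ECCC TR11-116, 2011.

\bibitem[BBC+01]{BBC+01}
R.~Beals, H.~Buhrman, R.~Cleve, M.~Mosca and R.~de~Wolf.
Quantum lower bounds by polynomials. \emph{J.~ACM} 48(4), 2001.

\bibitem[BBG+21]{BBG+21}
K.~Balodis, S.~Ben-David, M.~G\"o\"os, S.~Jain and R.~Kothari.
Unambiguous DNFs and Alon--Saks--Seymour. FOCS 2021.

\bibitem[BHT17]{BHT17}
S.~Ben-David, P.~Hatami and A.~Tal.
Low-sensitivity functions from unambiguous certificates. ITCS 2017.

\bibitem[BLTV16]{BLTV16}
M.~Bafna, S.~Lokam, S.~Tavenas and A.~Velingker.
On the sensitivity conjecture for read-$k$ formulas. MFCS 2016.

\bibitem[CFG+02]{CFG+02}
M.~Charikar, R.~Fagin, V.~Guruswami, J.~Kleinberg, P.~Raghavan and A.~Sahai.
Query strategies for priced information. \emph{J.~Comput.\ Syst.\ Sci.} 64(4), 2002.

\bibitem[GNS+16]{GNS+16}
P.~Gopalan, N.~Nisan, R.~Servedio, K.~Talwar and A.~Wigderson.
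Smooth Boolean functions are easy: efficient algorithms for low-sensitivity functions. ITCS 2016.

\bibitem[Hua19]{Hua19}
H.~Huang. Induced subgraphs of hypercubes and a proof of the Sensitivity Conjecture.
\emph{Ann.\ of Math.} 190(3), 2019.

\bibitem[KT16]{KT16}
Karthik~C.~S. and S.~Tavenas.
On the sensitivity conjecture for disjunctive normal forms. FSTTCS 2016. arXiv:1607.05189.

\bibitem[Nis91]{Nis91}
N.~Nisan. CREW PRAMs and decision trees. \emph{SIAM J.~Comput.} 20(6), 1991.

\bibitem[OAI26]{OAI26}
OpenAI. A superquadratic separation between sensitivity and block sensitivity.
Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem[Pab26]{Pab26}
C.~Pabbaraju. Optimal unambiguous DNFs and Alon--Saks--Seymour. arXiv:2608.02533, 2026.

\bibitem[Rub95]{Rub95}
D.~Rubinstein. Sensitivity vs.\ block sensitivity of Boolean functions. \emph{Combinatorica} 15(2), 1995.

\bibitem[Sim83]{Sim83}
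H.-U.~Simon. A tight $\Omega(\log\log n)$-bound on the time for parallel RAM's to compute nondegenerated
Boolean functions. FCT 1983.

\bibitem[TWXZ13]{TWXZ13}
H.~Y.~Tsang, C.~H.~Wong, N.~Xie and S.~Zhang.
Fourier sparsity, spectral norm, and the log-rank conjecture. FOCS 2013.

\end{thebibliography}
\end{document}
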